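\documentclass[twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Amplified Gaussian states after multi-photon addition or subtraction:
optimal bounds on entanglement gain and purity loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the study of photon-added and photon-subtracted amplified thermal
states to all multimode Gaussian states. For a pure Gaussian state and any
bipartition, adding $m$ photons to one mode raises the logarithmic negativity
(LN) by at most $\ln K_{m}$, where
$K_{m}=2^{-m}[\sum_{k}\binom{m}{k}^{1/2}]^{2}$. The same bound holds for
subtraction if the mode is not amplitude squeezed or if $m\leq 4$. It is
optimal for both operations. Without any restriction, the LN, the von Neumann
entropy and the R\'{e}nyi-2 entropy increase by at most $\frac{1}{2}\ln m$
plus an absolute constant. For phase-insensitive noise, at least the fraction
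$\binom{2m}{m}4^{-m}$ of the purity survives, and amplified thermal states
approach this value at the critical gain.
\end{abstract}

\maketitle

\section{Introduction}

The simplest mixed state of light is the thermal state (TS)
\begin{equation}
\rho _{th}(\bar{n})=(1-q^{2})\sum_{n=0}^{\infty }q^{2n}|n\rangle \langle n|,
\quad q^{2}=\frac{\bar{n}}{\bar{n}+1},
\end{equation}
with mean photon number $\bar{n}$. It is one half of a two-mode squeezed
vacuum, so its mixedness also measures an entanglement. In the same way,
every mixed Gaussian state is a marginal of a pure one \cite{Weedbrook}.

Photon addition and photon subtraction change both quantities. Barnett et al.
worked out the resulting photon statistics \cite{Barnett}. Ourjoumtsev et al.
observed an increase of negativity after subtraction \cite{Our}.
Navarrete-Benlloch et al. followed the entanglement of a two-mode squeezed
vacuum as the number $m$ of photons grows \cite{Nav}, and Das et al. treated a
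four-mode state \cite{Das}. Castro-Alvaredo et al. found binomial entropies
for identical excitations of a free field in a large-volume limit \cite{CA}.
Abdul-Rahman et al. bounded the logarithmic negativity (LN) of a singly
excited oscillator system by twice the ground-state value plus a term
logarithmic in the subsystem size \cite{ASS}. The work closest to ours is that
of Zhang et al. \cite{Zhang}, who proved that \emph{one} added or subtracted
photon can at most halve the purity of any Gaussian state. A later paper
bounds the possible purity increase \cite{Zhang2}. These one-photon bounds
cannot be iterated, because the first photon destroys Gaussianity.

Noiseless amplification, described by $g^{\hat{n}}$ \cite{Ralph}, is another
conditional operation. Zhan and Xu combined it with $\hat{a}^{\dag m}$ and
$\hat{a}^{m}$ on the TS \cite{Zhan}. They showed that the amplified TS (ATS)
is thermal, with mean photon number
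$\bar{N}=g^{2}\bar{n}/[1-\bar{n}(g^{2}-1)]$, below the critical gain
$g_{c}=\sqrt{1+1/\bar{n}}$. They also computed the purities $P_{m\pm }$ of
its photon-added and photon-subtracted versions and found $P_{m+}=P_{m-}$.

For $m\geq 2$, we know of no published bound of the kind in
Ref.~\cite{Zhang} that covers all Gaussian states. Here we prove such bounds
for every $m$. They do not depend on the gain, the squeezing or the number of
modes. Sections 2 and 3 introduce the states, and Secs.~4--6 treat their LNs,
purities and entropies. The last section collects the results, and the longer
proofs are in the appendices.

\section{Introduction of amplified Gaussian states}

A pure Gaussian state of finitely many modes has a Bargmann function
proportional to $\exp (z^{T}Zz/2+y^{T}z)$, with $Z$ symmetric and
$\Vert Z\Vert <1$. Amplification with gains $G=\mathrm{diag}(g_{i})$ replaces
$Z$ by $GZG$ and $y$ by $Gy$. The result is normalizable exactly when
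$\Vert GZG\Vert <1$, and it is then Gaussian. We call it an amplified Gaussian
state (AGS) and denote it by $\Psi $. Unit gain is allowed, so $\Psi $ can be
any pure Gaussian state. For a purified TS the condition is $g<g_{c}$.

Divide the modes into groups $A$ and $B$. For a vector $\Phi $, let
$\Vert \Phi \Vert _{1}$ be the trace norm of its coefficient matrix, i.e. the
sum of its Schmidt coefficients. For a unit vector with marginal $\rho _{A}$,
the LN \cite{Vidal}, the purity and the entropy are
\begin{gather}
E_{N}=2\ln \Vert \Phi \Vert _{1},\quad P=\mathrm{Tr}\rho _{A}^{2},  \notag \\
S=-\mathrm{Tr}\rho _{A}\ln \rho _{A}.
\end{gather}
Since $E_{N}$ is the R\'{e}nyi entropy of order $1/2$, we have
$-\ln P\leq S\leq E_{N}$.

After adding vacuum modes if necessary, local Gaussian unitaries bring $\Psi $
to the form \cite{Botero}
\begin{equation}
\Psi =\bigotimes_{j}\sqrt{1-q_{j}^{2}}\,
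e^{q_{j}\hat{a}_{j}^{\dag }\hat{c}_{j}^{\dag }}|0,0\rangle ,
\quad 0\leq q_{j}<1,  \label{normal}
\end{equation}
with $\hat{a}_{j}$ in $A$ and $\hat{c}_{j}$ in $B$. Hence
\begin{equation}
\Vert \Psi \Vert _{1}^{2}=\prod_{j}\frac{1+q_{j}}{1-q_{j}},\quad
P(\Psi )=\prod_{j}\frac{1-q_{j}^{2}}{1+q_{j}^{2}}.
\end{equation}
The state $\Psi $ is the vacuum of the modes
\begin{equation}
\hat{b}_{j}=\frac{\hat{a}_{j}-q_{j}\hat{c}_{j}^{\dag }}{\sqrt{1-q_{j}^{2}}},
\quad
\hat{b}_{j}^{\prime }=\frac{\hat{c}_{j}-q_{j}\hat{a}_{j}^{\dag }}
{\sqrt{1-q_{j}^{2}}}.
\end{equation}
We call
$\hat{b}^{\dag }=\sum_{j}(u_{j}\hat{b}_{j}^{\dag }+v_{j}\hat{b}_{j}^{\prime
\dag })$ a quasimode if $\sum_{j}(|u_{j}|^{2}+|v_{j}|^{2})=1$. For a one-mode
state $\psi =p(\hat{a}^{\dag })|0\rangle $ with polynomial $p$, we write
$\Psi \lbrack \psi ]=p(\hat{b}^{\dag })\Psi $. This map preserves inner
products.

\section{Introduction of photon-added and photon-subtracted AGSs}

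Our states are
\begin{equation}
\Psi _{m}=\hat{L}^{m}\Psi /\Vert \hat{L}^{m}\Psi \Vert ,\quad m\geq 1,
\end{equation}
where $\hat{L}$ is a linear combination of creation operators, annihilation
operators and the identity. The two cases of main interest are
$\hat{L}\propto \hat{a}^{\dag }$ (addition) and $\hat{L}\propto \hat{a}$
(subtraction), for a mode that may extend over both $A$ and $B$. If $\hat{L}$
acts within $A$, the marginal of $\Psi _{m}$ is proportional to
$\hat{L}^{m}\rho _{A}\hat{L}^{\dag m}$. Thus the results below also apply to
every mixed Gaussian state $\rho _{A}$, including the ATS.

\textit{Core state:} Put $\gamma =\langle \hat{L}\rangle $ and
$\hat{L}_{0}=\hat{L}-\gamma $, with averages taken in $\Psi $. If
$\hat{L}_{0}\Psi =0$, the state does not change. Otherwise we scale $\hat{L}$
so that $\langle \hat{L}_{0}^{\dag }\hat{L}_{0}\rangle =1$ and put
$s=\langle \hat{L}_{0}^{2}\rangle $. Then $\hat{L}_{0}$ is a quasimode
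$\hat{b}^{\dag }$ plus a term annihilating $\Psi $, and normal ordering gives
$e^{\epsilon \hat{L}}\Psi =e^{\gamma \epsilon +s\epsilon ^{2}/2}
e^{\epsilon \hat{b}^{\dag }}\Psi $. Therefore
$\hat{L}^{m}\Psi =\Psi \lbrack \psi _{m}]$, where
\begin{align}
\psi _{m}(\gamma ,s)& =\partial _{\epsilon }^{m}
e^{\gamma \epsilon +s\epsilon ^{2}/2+\epsilon \hat{a}^{\dag }}|0\rangle
\big|_{\epsilon =0}  \notag \\
& =\sum_{i=0}^{m}\binom{m}{i}H_{i}\,\hat{a}^{\dag (m-i)}|0\rangle .
\label{core}
\end{align}
Here $H_{i}=\partial _{\epsilon }^{i}e^{\gamma \epsilon +s\epsilon
^{2}/2}|_{\epsilon =0}$ is a Hermite polynomial. Borrowing a term from
Ref.~\cite{Chabaud}, we call $\psi _{m}$ the core state. Its squared norm is
$m!\,h_{m}$, with
\begin{equation}
h_{m}(\gamma ,s)=\sum_{i=0}^{m}\binom{m}{i}\frac{|H_{i}|^{2}}{i!}.  \label{hm}
\end{equation}

\textit{Amplitude condition:} We shall use the inequality
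\begin{equation}
|\gamma |^{2}+\mathrm{Re}(s\gamma ^{\ast 2})\geq 0.  \label{cond}
\end{equation}
For $\hat{X}=\gamma ^{\ast }\hat{L}_{0}+\gamma \hat{L}_{0}^{\dag }$, twice its
left side equals
$\langle \hat{X}^{2}\rangle -|\gamma |^{2}[\hat{L},\hat{L}^{\dag }]$. So
Eq.~(\ref{cond}) always holds for addition. For subtraction it fails only if
the mode is amplitude squeezed, meaning that it has a nonzero mean field and
sub-vacuum noise along that field. In particular, it holds for all zero-mean
states.

\section{Logarithmic negativities of considered states}

Let $U_{\eta }$ be a beam splitter of transmissivity $\eta $ with vacuum in
its second port,
\begin{equation}
U_{\eta }\,p(\hat{a}^{\dag })|0\rangle =p(\sqrt{\eta }\,\hat{a}_{1}^{\dag }+
\sqrt{1-\eta }\,\hat{a}_{2}^{\dag })|0,0\rangle .
\end{equation}
The quantity $E_{N}(U_{1/2}\psi )$ is the entanglement potential of
Asb\'{o}th et al. \cite{Asboth}. We put
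$\Gamma (\psi )=\max_{\eta }\Vert U_{\eta }\psi \Vert _{1}^{2}/\Vert \psi
\Vert ^{2}$. Our first result says that a Gaussian background never lets an
excitation add more LN than it can create from the vacuum at a beam splitter.

\textit{Theorem 1.} For every pure Gaussian state, every bipartition, every
quasimode and every normalized $\psi =p(\hat{a}^{\dag })|0\rangle $,
\begin{equation}
E_{N}(\Psi \lbrack \psi ])\leq E_{N}(\Psi )+E_{N}(U_{\eta }\psi ),
\end{equation}
where $\eta =\sum_{j}(|u_{j}|^{2}+q_{j}|v_{j}|^{2})/(1+q_{j})$.

The proof is in Appendix A. It remains to bound $\Gamma (\psi _{m})$. Define
\begin{equation}
K_{m}=\frac{1}{2^{m}}\Big[\sum_{k=0}^{m}\sqrt{\tbinom{m}{k}}\Big]^{2}.
\end{equation}
Stirling's formula gives $K_{m}\sim \sqrt{2\pi m}$ for large $m$. The first
values are listed in Table I.

\textit{Theorem 2.} We have
$E_{N}(\Psi _{m})-E_{N}(\Psi )\leq \ln \Gamma (\psi _{m})$, where:

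(i) $\Gamma (\psi _{m})\leq K_{m}$ if Eq.~(\ref{cond}) holds or if $m\leq 4$;

(ii) $\Gamma (\psi _{m})\leq \min \{m+1,C\sqrt{m}\}$ in all cases, with an
absolute constant $C$.

The first statement follows from Theorem 1, and the bound $m+1$ is the Schmidt
rank of $U_{\eta }\psi _{m}$. Part (i) is proved in Appendix B, and the bound
$C\sqrt{m}$ in Appendix C.

The value $\ln K_{m}$ cannot be lowered for any $m$. Adding $m$ photons to the
mode $(\hat{a}+\hat{c})/\sqrt{2}$ of the vacuum produces $U_{1/2}|m\rangle $
and attains it. For subtraction, let $\hat{a}_{1},\hat{a}_{2}$ belong to $A$
and $\hat{c}$ to $B$. Take a two-mode squeezed vacuum of $\hat{a}_{1}$ and
$(\hat{a}_{2}+\hat{c})/\sqrt{2}$, and subtract locally from $\hat{a}_{1}$. As
the squeezing vanishes, $E_{N}(\Psi )\rightarrow 0$ and
$\Psi _{m}\rightarrow |0\rangle \otimes U_{1/2}|m\rangle $. The trace norm is
lower semicontinuous, so the gain tends to $\ln K_{m}$.

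Theorem 2 also applies to oscillator lattices. Abdul-Rahman et al. proved
$E_{N}\leq 2E_{N}(\Psi )+4\ln |\Lambda _{0}|$ for a singly excited eigenstate,
where $\Psi $ is the ground state and $|\Lambda _{0}|$ is the number of sites
in $A$ \cite{ASS}. We obtain $E_{N}\leq E_{N}(\Psi )+\ln 2$.

\begin{table}[h]
\caption{The optimal constants of Theorem 2(i) and Theorem 3(iii).}
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline\hline
$m$ & $1$ & $2$ & $3$ & $4$ \\ \hline\hline
$K_{m}$ & $2$ & $2.914$ & $3.732$ & $4.462$ \\ \hline
$\binom{2m}{m}4^{-m}$ & $1/2$ & $3/8$ & $5/16$ & $35/128$ \\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Purities of considered states}

The purity ratio $R=P(\Psi _{m})/P(\Psi )$ depends on the Gaussian background
only through $\gamma $, $s$ and the two numbers
\begin{equation}
t=\sum_{j}\frac{4q_{j}u_{j}v_{j}}{1+q_{j}^{2}},\quad
\nu =\sum_{j}\frac{1-q_{j}^{2}}{1+q_{j}^{2}}(|v_{j}|^{2}-|u_{j}|^{2}).
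\end{equation}
Note that $|t|<1$. Let $\psi $ be the normalized core state. For two copies of
it, put $\hat{a}_{\pm }=(\hat{a}_{1}\pm \hat{a}_{2})/\sqrt{2}$.

\textit{Theorem 3.} (i) The ratio is
\begin{equation}
R=\sum_{j=0}^{m}\nu ^{2j}\big\Vert \,{}_{-}\langle 2j|
e^{-t\hat{a}_{-}^{2}/2}\,\psi \otimes \psi \big\Vert ^{2}.  \label{R}
\end{equation}

(ii) In all cases, $R\geq 1/[2\Gamma (\psi _{m})]\geq 1/(2C\sqrt{m})$.

(iii) Suppose that the noise of $\rho _{A}$ is phase insensitive, i.e.
$\langle \hat{a}_{i}\hat{a}_{j}\rangle =\langle \hat{a}_{i}\rangle \langle
\hat{a}_{j}\rangle $ for all modes of $A$. If the photons are added to or
subtracted from a mode of $A$, then
\begin{equation}
R\geq \binom{2m}{m}4^{-m}.  \label{Rsharp}
\end{equation}

The proof is in Appendix D. For the ATS we have $\psi =|m\rangle $, $t=0$ and
$\nu =\mp 1/(2\bar{N}+1)$, with the upper sign for addition. Expanding
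$(\hat{a}_{+}^{\dag 2}-\hat{a}_{-}^{\dag 2})^{m}$ in Eq.~(\ref{R}) gives
\begin{equation}
P_{m\pm }=\frac{1}{4^{m}}\sum_{j=0}^{m}
\frac{\binom{2j}{j}\binom{2m-2j}{m-j}}{(2\bar{N}+1)^{2j+1}}.
\end{equation}
The identity $P_{m+}=P_{m-}$ of Ref.~\cite{Zhan} is thus an instance of the
evenness of Eq.~(\ref{R}) in $\nu $. As $g\rightarrow g_{c}$, we have
$\bar{N}\rightarrow \infty $, and $R$ tends to the right side of
Eq.~(\ref{Rsharp}). So the states of Ref.~\cite{Zhan} are asymptotically
extremal in part (iii). Since $\binom{2m}{m}4^{-m}\sim (\pi m)^{-1/2}$, they
also show that the order $m^{-1/2}$ in part (ii) is optimal.

For $m=1$, Eq.~(\ref{Rsharp}) holds for all Gaussian states \cite{Zhang},
which is better than part (ii). One might expect it to hold in that generality
for every $m$, but it does not. In Appendix D we give squeezed two-mode states
for which two-photon subtraction yields $R\rightarrow 36/97<3/8$.

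\section{Entropies of considered states}

\textit{Theorem 4.} In all cases,
\begin{equation}
S(\Psi _{m})-S(\Psi )\leq \ln \Gamma (\psi _{m})+\ln (3+2\sqrt{2}).
\label{S}
\end{equation}

\textit{Proof.} Let $\psi $ be the normalized core state and
$Q(\beta )=|\langle \beta |\psi \rangle |^{2}/\pi $. One photon of classical
noise turns $\psi $ into
\begin{align}
\omega & =\int \frac{d^{2}\beta }{\pi }e^{-|\beta |^{2}}
\hat{D}(\beta )|\psi \rangle \langle \psi |\hat{D}^{\dag }(\beta )  \notag \\
& =\int d^{2}\beta \,Q(\beta )|\beta \rangle \langle \beta |.
\end{align}
Place $\omega $ in the quasimode, and let $\bar{\rho}$ be the resulting
marginal on $A$. A displacement of the quasimode is a product of local
unitaries. Hence the first line and concavity give
$S(\Psi _{m})\leq S(\bar{\rho})$. By the second line,
$\bar{\rho}=\int d^{2}\beta \,Q\rho _{\beta }$, where each $\rho _{\beta }$ is
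a displaced copy of the marginal of $\Psi $. Relative entropy decreases under
a partial trace \cite{Lindblad}, so
\begin{align}
S(\bar{\rho})-S(\Psi )& =\int d^{2}\beta \,Q\,S(\rho _{\beta }\Vert
\bar{\rho})  \notag \\
& \leq \int d^{2}\beta \,Q\,S(|\beta \rangle \langle \beta |\,\Vert \,\omega )
=S(\omega ).
\end{align}
The map $\psi \mapsto \omega $ is a loss of $1/2$ followed by a
quantum-limited amplifier of gain $2$ \cite{Weedbrook}. It has a Gaussian
unitary dilation with vacuum ancillas. Thus $\omega $ is a marginal of
$\tilde{\Psi}[\psi ]$, where $\tilde{\Psi}$ is a pure Gaussian state with
marginal $\rho _{th}(1)$. For this marginal $q=1/\sqrt{2}$, and Theorem 1
gives
$S(\omega )\leq E_{N}(\tilde{\Psi}[\psi ])\leq \ln (3+2\sqrt{2})+\ln \Gamma
(\psi )$. $\square $

By Theorem 2, the right side of Eq.~(\ref{S}) is at most
$\frac{1}{2}\ln m+O(1)$. The coefficient $1/2$ is optimal, because
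$U_{1/2}|m\rangle $ has entropy $\frac{1}{2}\ln (\pi em/2)+o(1)$.

The bound extends to a mixed Gaussian state $\rho $ of $A$ and $B$ by the
decomposition argument of Ref.~\cite{Zhang}. The state $\rho $ is a mixture of
displaced copies of a pure Gaussian state whose entropy $S$ equals the
Gaussian entanglement of formation $E_{F}^{G}(\rho )$ \cite{Wolf}. We apply
Eq.~(\ref{S}) and Theorem 2(ii) to each copy. The entanglement of formation of
$\rho _{m}\propto \hat{L}^{m}\rho \hat{L}^{\dag m}$ then obeys
\begin{equation}
E_{F}(\rho _{m})\leq E_{F}^{G}(\rho )+\tfrac{1}{2}\ln m+
\ln [(3+2\sqrt{2})C].
\end{equation}
Theorem 1(a) of a recent preprint by Gao and Adesso states that
$E_{F}^{G}=E_{F}$ for every finite-energy bipartite Gaussian state \cite{Gao}.
With that result, which we use nowhere else, $E_{F}^{G}(\rho )$ can be
replaced by $E_{F}(\rho )$.

\section{Conclusion}

We have bounded the effect of $m$ added or subtracted photons on arbitrary
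Gaussian states, with or without noiseless amplification. The findings are as
follows. (1) The LN gain never exceeds the LN that the core state can create
at a beam splitter. (2) The optimal bound on this gain is $\ln K_{m}$ for
addition. It is the same for subtraction when the mode is not amplitude
squeezed or $m\leq 4$. (3) In all cases, $E_{N}$, $S$ and $-\ln P$ grow by at
most $\frac{1}{2}\ln m+O(1)$, and the coefficient $1/2$ is optimal. (4) For
phase-insensitive noise, the optimal lower bound on the purity ratio is
$\binom{2m}{m}4^{-m}$, which the ATS approaches at the critical gain.

We have not decided whether the exact constant $K_{m}$ also holds when
$m\geq 5$ photons are subtracted from an amplitude-squeezed mode. We have also
not optimized the constants in Theorems 2(ii), 3(ii) and 4.

\textbf{Appendix A: Proof of Theorem 1}

We identify vectors with operators through
$|k,l\rangle \leftrightarrow |k\rangle \langle l|$. Vector norms then become
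Hilbert--Schmidt norms. Consider one factor of Eq.~(\ref{normal}), and put
$\kappa =\sqrt{1-q^{2}}$. In the Bargmann representation,
$\hat{b}^{\dag }=(z-q\partial _{w})/\kappa $ and
$\hat{b}^{\prime \dag }=(w-q\partial _{z})/\kappa $. Applying
$e^{u\hat{b}^{\dag }+v\hat{b}^{\prime \dag }}$ to $\kappa e^{qzw}$ gives
\begin{equation}
G_{q}(u,v)=\kappa \,e^{qzw+\kappa (uz+vw)-quv}.  \tag{A1}
\end{equation}
As an operator, this is
$\kappa e^{-quv}e^{\kappa u\hat{a}^{\dag }}q^{\hat{n}}e^{\kappa v\hat{a}}$.

Let $r=\sqrt{q}$ and $\lambda =\sqrt{1-q}$. Operator products follow from
$\int e^{\alpha \zeta ^{\ast }+\beta \zeta -|\zeta |^{2}}d^{2}\zeta /\pi
=e^{\alpha \beta }$. The product $G_{r}(u_{1},v_{1})G_{r}(u_{2},v_{2})$ has
Bargmann function $\lambda ^{2}e^{Y}$, where
\begin{align}
Y={}& qzw+\lambda (u_{1}+ru_{2})z+\lambda (v_{2}+rv_{1})w  \notag \\
& +\lambda ^{2}v_{1}u_{2}-r(u_{1}v_{1}+u_{2}v_{2}).  \tag{A2}
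\end{align}
Choose
\begin{equation}
(u_{1},v_{1})=\frac{(u,rv)}{\sqrt{1+q}},\quad
(u_{2},v_{2})=\frac{(ru,v)}{\sqrt{1+q}}.  \tag{A3}
\end{equation}
The linear terms of $Y$ become $\kappa (uz+vw)$, and its constant term becomes
$uv[(1-q)q-2q]/(1+q)=-quv$. Hence
\begin{equation}
G_{q}(u,v)=\sqrt{\frac{1+q}{1-q}}\,G_{r}(u_{1},v_{1})G_{r}(u_{2},v_{2}).
\tag{A4}
\end{equation}

Now set $(u,v)=\epsilon (u_{j},v_{j})$ and take the tensor product over $j$.
The left side becomes $e^{\epsilon \hat{b}^{\dag }}\Psi $. Each factor on the
right is an unnormalized coherent state in a quasimode of the Gaussian state
with parameters $\sqrt{q_{j}}$. By Eq.~(A3), their amplitudes are
$\sqrt{\eta }\,\epsilon $ and $\sqrt{\eta ^{\prime }}\,\epsilon $, where
$\eta ^{\prime }=1-\eta $. Let $A_{k}$ and $B_{l}$ be the Fock states of these
two quasimodes. (If an amplitude vanishes, any quasimode will do.) Each family
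is orthonormal in the Hilbert--Schmidt product, and
\begin{equation}
e^{\epsilon \hat{b}^{\dag }}\Psi =\Vert \Psi \Vert _{1}\sum_{k,l}
\frac{\eta ^{k/2}\eta ^{\prime l/2}\epsilon ^{k+l}}{\sqrt{k!\,l!}}A_{k}B_{l}.
\tag{A5}
\end{equation}
Define a linear map by $T|k,l\rangle =A_{k}B_{l}$. Comparing powers of
$\epsilon $ shows that
$\Psi \lbrack \psi ]=\Vert \Psi \Vert _{1}\,TU_{\eta }\psi $.

For unit vectors $\phi $ and $\chi $, the operator $T(\phi \otimes \chi )$ is
a product of two operators of unit Hilbert--Schmidt norm. Its trace norm is
therefore at most $1$. Inserting the Schmidt decomposition of
$U_{\eta }\psi $ gives
$\Vert \Psi \lbrack \psi ]\Vert _{1}\leq \Vert \Psi \Vert _{1}\Vert U_{\eta
}\psi \Vert _{1}$, which is Theorem 1.

\textbf{Appendix B: Proof of Theorem 2(i)}

\textit{(1) An inequality for the norms}

We claim that Eq.~(\ref{cond}) implies
\begin{equation}
h_{k}(\sqrt{\eta }\gamma ,s)\,h_{l}(\sqrt{\eta ^{\prime }}\gamma ,s)\leq
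h_{k+l}(\gamma ,s).  \tag{B1}
\end{equation}
A phase change of $\hat{L}$ lets us assume $s\geq 0$. Write
$\gamma =\gamma _{1}+i\gamma _{2}$. Mehler's formula reads
\begin{equation*}
\sum_{i}\frac{|H_{i}|^{2}y^{i}}{i!}=\frac{\exp \big(\frac{\gamma _{1}^{2}y}
{1-sy}+\frac{\gamma _{2}^{2}y}{1+sy}\big)}{\sqrt{1-s^{2}y^{2}}}.
\end{equation*}
Put $y=z/(1-z)$ and divide by $1-z$. Equation (\ref{hm}) then gives
$\sum_{m}h_{m}z^{m}=d(z)e^{W(z)}$, with
\begin{align}
d(z)& =[(1-z)^{2}-s^{2}z^{2}]^{-1/2},  \notag \\
W(z)& =\sum_{k\geq 0}[\gamma _{1}^{2}(1+s)^{k}+\gamma _{2}^{2}(1-s)^{k}]
z^{k+1}.  \tag{B2}
\end{align}
Equation (\ref{cond}) says that the coefficient with $k=1$ is nonnegative.
Since $1+s\geq |1-s|$, all coefficients of $W$ are then nonnegative.

The coefficient $d_{a}$ of $z^{a}$ in $d(z)$ is the angular average of
$(1+s\cos \theta )^{a}$. So $d_{a}=\sum_{i}\binom{a}{i}s^{i}\mu _{i}$, where
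$\mu _{i}$ is the average of $\cos ^{i}\theta $. We have
$0\leq \mu _{i}\mu _{j}\leq \mu _{i+j}$, because the odd moments vanish and
the even ones obey H\"{o}lder's inequality. Vandermonde's identity now gives
$d_{a}d_{b}\leq d_{a+b}$.

Let $e_{i}$ and $e_{j}^{\prime }$ be the coefficients of $e^{\eta W}$ and
$e^{\eta ^{\prime }W}$, which are nonnegative. The left side of Eq.~(B1) is
\begin{equation*}
\sum_{i\leq k,\,j\leq l}d_{k-i}d_{l-j}e_{i}e_{j}^{\prime }\leq
\sum_{i+j\leq k+l}d_{k+l-i-j}e_{i}e_{j}^{\prime }.
\end{equation*}
The last sum is $h_{k+l}(\gamma ,s)$, because
$e^{\eta W}e^{\eta ^{\prime }W}=e^{W}$.

\textit{(2) The bound under the amplitude condition}

The generating function in Eq.~(\ref{core}) factorizes at the beam splitter.
With $l=m-k$, this gives
\begin{align*}
U_{\eta }\psi _{m}=\sum_{k}& \binom{m}{k}\eta ^{k/2}\eta ^{\prime l/2} \\
& \times \psi _{k}(\sqrt{\eta }\gamma ,s)\otimes
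\psi _{l}(\sqrt{\eta ^{\prime }}\gamma ,s).
\end{align*}
By the triangle inequality and Eq.~(B1),
\begin{equation}
\frac{\Vert U_{\eta }\psi _{m}\Vert _{1}}{\Vert \psi _{m}\Vert }\leq
\sum_{k}\alpha _{k},\quad
\alpha _{k}=\sqrt{\tbinom{m}{k}\eta ^{k}\eta ^{\prime l}}.  \tag{B3}
\end{equation}
Write $\eta =\sin ^{2}\theta $. Then
\begin{equation*}
\frac{d\alpha _{k}}{d\theta }=\sqrt{k(l+1)}\,\alpha _{k-1}-
\sqrt{(k+1)l}\,\alpha _{k+1}.
\end{equation*}
So the sum in Eq.~(B3) has derivative $\sum_{k}\alpha _{k}\delta _{k}$, where
$\delta _{k}=\sqrt{(k+1)l}-\sqrt{k(l+1)}=-\delta _{m-k}$. For $k\leq m/2$ and
$\eta \leq 1/2$, we have $\delta _{k}\geq 0$ and
$\alpha _{k}\geq \alpha _{m-k}$. The sum is thus nondecreasing up to
$\eta =1/2$. By symmetry its maximum is there, and it equals $\sqrt{K_{m}}$.

\textit{(3) At most four photons}

For $m=1$ the rank bound equals $K_{1}$. Let $2\leq m\leq 4$, and suppose that
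Eq.~(\ref{cond}) fails, so that $|s|>1$. Put $y=|\gamma |^{2}$. If $y\geq 1$,
then $h_{m}\geq m+1$. If $y<1$, then $|H_{2}|=|\gamma ^{2}+s|\geq 1-y$ and
$|H_{3}|^{2}=y|\gamma ^{2}+3s|^{2}\geq 4y$. In either case, Eq.~(\ref{hm})
gives $h_{2}\geq 3/2$, $h_{3}\geq 5/2$ and $h_{4}\geq 4$.

The coefficient matrix of $U_{\eta }\psi _{m}/\Vert \psi _{m}\Vert $ has size
$m+1$. With its columns reversed it is triangular, with diagonal entries
$\alpha _{k}/\sqrt{h_{m}}$. Its least singular value $\sigma $ is at most the
least of these entries. Hence $\sigma ^{2}\leq 2^{-m}/h_{m}$, which is at most
$1/6$, $1/20$ and $1/64$ for $m=2,3,4$.

The trace norm is at most $\sigma +\sqrt{m(1-\sigma ^{2})}$, and this
expression increases for $\sigma ^{2}\leq 1/(m+1)$. So the trace norm is below
$1.700$, $1.912$ and $2.110$, respectively. The corresponding values of
$\sqrt{K_{m}}$ exceed $1.707$, $1.931$ and $2.112$.

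\textbf{Appendix C: Proof of Theorem 2(ii)}

We show that the photon number $n$ of the core state has variance $O(m)$. All
implied constants in this appendix are absolute. Write
$c(\epsilon )=e^{\gamma \epsilon +s\epsilon ^{2}/2}=\sum_{i}c_{i}\epsilon
^{i}$. By Eq.~(\ref{core}), $\Pr (n=j)\propto |c_{m-j}|^{2}/j!$.

\textit{(1) An auxiliary distribution}

For $r>0$, let $I$ be a random integer with
$\Pr (I=i)\propto |c_{i}|^{2}r^{2i}$. We claim that
\begin{equation}
\mathrm{Var}\,I\leq C_{1}(\mathbb{E}I+1).  \tag{C1}
\end{equation}
On the circle $\epsilon =re^{i\theta }$ we have $|c|^{2}=e^{F}$. Here
$F=F_{1}+F_{2}$, with $F_{1}=2\mathrm{Re}(\gamma \epsilon )$ and
$F_{2}=\mathrm{Re}(s\epsilon ^{2})$. In this appendix, $\langle \cdot \rangle $
is the average with weight $e^{F}d\theta $. We have
$\epsilon \partial _{\epsilon }c/c=F-F_{1}/2-iF^{\prime }/2$, where the prime
is $d/d\theta $. For real $\mu $, Parseval's identity gives
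\begin{align}
\mathbb{E}I& =\langle F-F_{1}/2\rangle ,  \notag \\
\mathbb{E}(I-\mu )^{2}& =\langle (F-F_{1}/2-\mu )^{2}+F^{\prime 2}/4\rangle .
\tag{C2}
\end{align}
A star marks values at a maximum point of $F$, and $D=F_{\star }-F$. We need
three estimates.

(a) $|F_{2}|\leq F_{\star }$ and $|F_{1}|\leq \sqrt{2}F_{\star }$. The first
holds because $\theta \rightarrow \theta +\pi $ preserves $F_{2}$ and reverses
$F_{1}$. The second holds because $F_{2}$ has a zero within $\pi /4$ of the
maximum of $F_{1}$. It follows that $D\leq 4F_{\star }$. Integration by parts
also gives
$\langle F^{\prime 2}\rangle =\langle F_{1}+4F_{2}\rangle \leq 6F_{\star }$.

(b) $(F_{1}-F_{1\star })^{2}\leq 2F_{1\star }D$. We use the standard
optimality condition for a quadratic on a sphere \cite{More}. Write
$F=\xi ^{T}M\xi +p^{T}\xi $, with $\xi =(\cos \theta ,\sin \theta )^{T}$.
Stationarity gives $p=2N\xi _{\star }$, where $N=\Lambda -M$ and $\Lambda $ is
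a Lagrange multiplier. Then $D=(\xi -\xi _{\star })^{T}N(\xi -\xi _{\star })$.
Since $D\geq 0$ on the circle, $N$ is positive semidefinite. The claim is the
Cauchy--Schwarz inequality for $N$, applied to $\xi -\xi _{\star }$ and
$\xi _{\star }$.

(c) $\langle D\rangle =O(1)$. After a rotation and reflections,
$F=r^{2}|s|\cos 2\theta +p_{1}\cos \theta +p_{2}\sin \theta $ with
$p_{1},p_{2}\geq 0$. Reflecting a point into the first quadrant does not
decrease $F$. In that quadrant, $D$ is a convex function of
$y=\cos ^{2}\theta $ with minimum $0$.

For $k\geq 1$, let the arc $\{D\leq k\}$ of this quadrant have angular length
$\ell _{k}$ and $y$-length $L_{k}$. Convexity gives $L_{k}\leq kL_{1}$. Let
$b$ be the maximum of $\sin 2\theta $ on this arc. Since $\sin 2\theta $ is
concave, $L_{k}\geq b\ell _{k}/2$. Also $L_{1}\leq b\ell _{1}$, so
$\ell _{k}\leq 2k\ell _{1}$. On the full circle, $\{D\leq k\}$ therefore has
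length at most $8k\ell _{1}$. Summing over the layers $k-1<D\leq k$ gives
$\langle D\rangle \leq 8e^{2}\sum_{k\geq 1}k^{2}e^{-k}$.

Now take $\mu =F_{\star }-F_{1\star }/2$ in Eq.~(C2). By (a) and (b),
\begin{align*}
\mathrm{Var}\,I& \leq (10\langle D\rangle +3/2)F_{\star }, \\
\mathbb{E}I& \geq (1-1/\sqrt{2})F_{\star }-\langle D\rangle .
\end{align*}
Together with (c), these prove Eq.~(C1).

\textit{(2) Photon number of the core state}

Put $\tau =2\sqrt{C_{1}(m+1)}$. If $m\leq \tau $, then
$\mathrm{Var}\,n\leq \tau ^{2}$. Otherwise, continuity lets us choose $x=r^{2}$
so that $\mathbb{E}I+x=m-\tau $. Then $J=m-I$ has mean $x+\tau $ and variance
at most $\tau ^{2}/4$. Let $\pi _{j}=x^{j}/j!$ for $j\geq 0$ and $\pi _{j}=0$
for $j<0$. We have
\begin{equation}
\Pr (n=j)=\Pr (J=j)\,\pi _{j}/\mathbb{E}\pi _{J}.  \tag{C3}
\end{equation}
Let $j_{1}=\lfloor x+2\tau \rfloor $. The weights $\pi _{j}$ decrease for
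$j\geq x$, and $\Pr (x\leq J\leq x+2\tau )\geq 3/4$ by Chebyshev's inequality.
Thus $\mathbb{E}\pi _{J}\geq \frac{3}{4}\pi _{j_{1}}$.

Moreover, $\pi _{j}\leq \pi _{j_{1}}$ whenever $|j-x|>2\tau +1$. For $j>x$
this is monotonicity. For $0\leq j<x$, the integers $j+1,\ldots ,j_{1}$ have
arithmetic mean at most $x$, so their product is at most $x^{j_{1}-j}$.
Equation (C3) now yields
\begin{equation*}
\mathbb{E}(n-x)^{2}\leq (2\tau +1)^{2}+\tfrac{4}{3}\mathbb{E}(J-x)^{2}=O(m).
\end{equation*}

\textit{(3) The trace norm}

Let $p_{k}$ be the photon number distribution in one output of $U_{\eta }$,
with mean $\bar{k}$. Its variance is
$\eta ^{2}\mathrm{Var}\,n+\eta \eta ^{\prime }\mathbb{E}n$, which is at most
$\Delta ^{2}=\mathrm{Var}\,n+m/4$. The rows of the normalized coefficient
matrix have norms $\sqrt{p_{k}}$, so its trace norm is at most
$\sum_{k}\sqrt{p_{k}}$. As in the usual proof of Carlson's inequality, the
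Cauchy--Schwarz inequality gives
\begin{equation*}
\Big(\sum_{k}\sqrt{p_{k}}\Big)^{2}\leq \sum_{k}
\frac{2}{1+(k-\bar{k})^{2}/\Delta ^{2}}\leq 2(1+\pi \Delta ).
\end{equation*}
Hence $\Gamma (\psi _{m})\leq C\sqrt{m}$.

\textbf{Appendix D: Proof of Theorem 3 and a counterexample}

\textit{(1) The exact formula}

If $M$ is the coefficient matrix of a state, then
$P=\mathrm{Tr}(MM^{\dag }MM^{\dag })$. Wick's theorem gives
\begin{equation*}
\mathrm{Tr}\prod_{i=1}^{4}e^{\alpha _{i}\hat{a}}e^{\beta _{i}\hat{a}^{\dag }}
q^{\hat{n}}=\frac{\exp \big(\sum_{i}\sum_{d=0}^{3}
\frac{q^{d}\alpha _{i}\beta _{i+d}}{1-q^{4}}\big)}{1-q^{4}},
\end{equation*}
with indices modulo $4$. Let $G(\epsilon )$ be the coefficient matrix of
$e^{\epsilon \hat{b}^{\dag }}\Psi $. We insert the operator form of Eq.~(A1)
and multiply over $j$. With
$\epsilon _{\pm }=(\epsilon _{1}\pm \epsilon _{2})/\sqrt{2}$, and likewise for
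$\zeta _{\pm }$, this gives
\begin{align}
& \mathrm{Tr}[G(\epsilon _{1})G(\zeta _{1})^{\dag }G(\epsilon _{2})
G(\zeta _{2})^{\dag }]/P(\Psi )  \notag \\
& =\exp \Big(\epsilon _{+}\zeta _{+}^{\ast }+\nu \epsilon _{-}
\zeta _{-}^{\ast }-\frac{t}{2}\epsilon _{-}^{2}-\frac{t^{\ast }}{2}
\zeta _{-}^{\ast 2}\Big).  \tag{D1}
\end{align}
The right side is the matrix element of
$e^{-t^{\ast }\hat{a}_{-}^{\dag 2}/2}\nu ^{\hat{n}_{-}}e^{-t\hat{a}_{-}^{2}/2}$
between unnormalized coherent states. Comparing Taylor coefficients shows that
$R$ is the expectation of this operator in $\psi \otimes \psi $. That vector
contains only even photon numbers in the mode $\hat{a}_{-}$, and
Eq.~(\ref{R}) follows.

\textit{(2) The lower bounds}

By Eq.~(\ref{R}), setting $\nu =0$ at fixed $\psi $ and $t$ cannot increase
$R$. The values $(t,\nu =0)$ are realized by a single pair of modes with
$2q/(1+q^{2})=|t|$ and $|u|=|v|=1/\sqrt{2}$. For this pair, we use
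$P\geq e^{-E_{N}}$ and Theorem 1 to obtain
\begin{equation*}
R\geq \frac{1-q}{(1+q)\Gamma (\psi )}\cdot \frac{1+q^{2}}{1-q^{2}}
=\frac{1}{(1+|t|)\Gamma (\psi )}.
\end{equation*}
This proves part (ii).

In part (iii), a passive unitary and a displacement turn $\rho _{A}$ into a
product of TSs. Then $\hat{L}_{0}$ contains only the $\hat{a}_{j}$ or only the
$\hat{a}_{j}^{\dag }$. So $s=0$, and either all $u_{j}$ or all $v_{j}$ vanish,
which gives $t=0$. Now $\psi _{m}=(\hat{a}^{\dag }+\gamma )^{m}|0\rangle $,
and hence
${}_{-}\langle 0|\psi _{m}\otimes \psi _{m}=2^{-m}\psi _{2m}(\sqrt{2}\gamma
,0)$. Keeping only $j=0$ in Eq.~(\ref{R}), we get
\begin{equation*}
R\geq \binom{2m}{m}4^{-m}\,\frac{h_{2m}(\sqrt{2}\gamma ,0)}
{h_{m}(\gamma ,0)^{2}}.
\end{equation*}
The last fraction is at least $1$ by Eq.~(B1) with $\eta =1/2$.

\textit{(3) The counterexample}

Take $m=2$, $\gamma =\nu =0$ and $t=-2s$ with $s$ real. Then
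$\psi _{2}=(\hat{a}^{\dag 2}+s)|0\rangle $, and
\begin{equation*}
{}_{-}\langle 0|e^{-t\hat{a}_{-}^{2}/2}\psi _{2}\otimes \psi _{2}
=(\hat{a}_{+}^{\dag 4}/4+6s^{2})|0\rangle .
\end{equation*}
So $R=(3/2+36s^{4})/(2+s^{2})^{2}$, which equals $36/97$ at $s=1/\sqrt{48}$.

To realize these values, let $A$ consist of a TS with $2q/(1+q^{2})=2s$ and a
vacuum mode. Put
$\hat{L}_{1}=\sqrt{(1-q^{2})/2}\,(\hat{a}_{1}^{\dag }-\hat{a}_{1}/q)$, which
has $u=-v=1/\sqrt{2}$, and
\begin{equation*}
\hat{L}=\hat{L}_{1}+\delta \hat{a}_{2}^{\dag }+
(s-\langle \hat{L}_{1}^{2}\rangle )\hat{a}_{2}/\delta .
\end{equation*}
As $\delta \rightarrow 0$, the parameters $(s,t,\nu )$ tend to the values
above. For small $\delta $ we have $[\hat{L},\hat{L}^{\dag }]>0$, so a
Gaussian unitary on $A$ turns $\hat{L}$ into a multiple of $\hat{a}_{1}$. This
gives two-mode Gaussian states for which ordinary two-photon subtraction has
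$R\rightarrow 36/97$.

\end{document}
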